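\documentclass[12pt,leqno]{amsart}
\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{lmodern}
\usepackage[T1]{fontenc}

\newcommand{\charf}{\operatorname{char}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\nrd}{nrd}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title[Restriction to quaternions of norm $1$]
{Restriction to quaternions of norm $1$:\\ a proof by an involution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $D$ be the quaternion division algebra over a non-archimedean local field
$F$, $D^1$ its group of norm one elements, and $R$ an algebraically closed
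field. Henniart and Vign\'eras proved that a smooth irreducible
$R$-representation $\Pi$ of $D^*$ has length at most $2$ on $D^1$, and compared
that restriction with the restriction to $SL_2(F)$ of the Jacquet--Langlands
transfer of $\Pi$. We give a short proof of their theorem. The bound on the
length comes from one elementary argument, valid for all $F$ and all $R$: the
algebra $\End_{RD^1}\Pi$ has an involution which fixes only the scalars.
\end{abstract}

\maketitle
\def\contentsname{Plan}
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Our aim is to simplify the proof of the main theorem of \cite{HV}. Throughout,
$F$ is a non-archimedean local field whose residue field has characteristic $p$
and $q$ elements, and $R$ is an algebraically closed field. Their
characteristics $\charf_F$ and $\charf_R$ are arbitrary. We write $D$ for the
quaternion division algebra over $F$, and $D^1$ for the kernel of the reduced
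norm $\nrd:D^*\to F^*$. For a smooth irreducible $R$-representation $\Pi$ of
$D^*$, we put $d_\Pi=\dim_R\End_{RD^1}\Pi$.

\begin{theorem}[{Henniart--Vign\'eras \cite[Th\'eor\`eme 1.1]{HV}}]\label{main}
Let $\Pi$ be a smooth irreducible $R$-representation of $D^*$ with
$\dim_R\Pi>1$.

1) Either $\Pi|_{D^1}$ is irreducible, or it is a direct sum of two irreducible
representations.

2) When $\charf_R=p$, every smooth irreducible $R$-representation of $D^1$ has
dimension $1$, and the group of smooth $R$-characters of $D^1$ is cyclic of
order $q+1$.

3) When $\charf_R\neq p$, the Jacquet--Langlands transfer $JL(\Pi)$ of $\Pi$ to
$GL_2(F)$ decomposes under $SL_2(F)$ into $d_\Pi$ pairwise inequivalent
irreducible representations.
\end{theorem}

Part 1) amounts to saying that $\End_{RD^1}\Pi$ is $R$, $R\times R$ or
$M_2(R)$. Its proof in \cite{HV}, the only one known to us in this generality,
depends on $\charf_R$.

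If $\charf_R\neq 2,p$, Henniart and Vign\'eras pass to $GL_2(F)$ and deduce
$d_\Pi\in\{1,2,4\}$ from \cite[Theorem 1.1]{HV25}, which for $p=2$ rests on the
Langlands correspondence. They must then exclude four inequivalent components.
Over $\mathbb C$ they refer to work on $L$-indistinguishability, notably
\cite{LL79} and \cite{L24}. They reach positive characteristic through a
theorem of \cite{HV25} which provides a lift with the same $d_\Pi$.

If $\charf_R$ is $2$ or $p$, they use the explicit construction of $\Pi$ by
induction. For $\charf_R=2$ they also need an intertwining argument and, for
3), the sizes of the $L$-packets of $SL_2(F)$ found in
\cite[Theorem 1.5]{HV25}.

\bigskip
We replace these steps by the following argument, given in
\S\ref{ss:classes}--\S\ref{ss:involution}. Let $g\mapsto\bar g$ be the
conjugation of $D$, choose $\varepsilon\in D^*$ of reduced norm $-1$, and put
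$\tau(g)=\varepsilon\bar g\varepsilon^{-1}$. A regular conjugacy class of $D^*$
consists of two $D^1$-orbits, and \emph{$\tau$ exchanges them}. It follows that
$\tau$ induces an involution $a\mapsto a^\dagger$ of $\End_{RD^1}\Pi$ fixing
only the scalars. Then $a+a^\dagger$ and $a^\dagger a$ are scalars, so each $a$
has at most two eigenvalues, and this is 1). The argument takes place inside
$D^*$ and distinguishes no cases. Besides basic algebra, it uses only that
$\nrd$ is surjective and that the norm group of a separable quadratic extension
of $F$ has index $2$.

For 2), and for 3) when $\charf_R\neq2$, we keep the short arguments of
\cite{HV} (\S\ref{ss:p}, \S\ref{ss:odd}). For 3) when $\charf_R=2$, we compare
the two sides without computing either of them (\S\ref{ss:two}). The
correspondence $JL$ is used only for 3), where it is part of the statement, and
only through the basic properties listed in \S\ref{ss:JL}. The proof appeals to
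no explicit construction of representations, no endoscopy, and no result on the
size of $L$-packets.

\bigskip
Controlling an algebra of intertwining operators by an anti-automorphism is
Gelfand's idea. The analogue of $\tau$ for $GL_2(F)$ is the involution of
Gelfand and Kazhdan \cite{GK75}; see also \cite[Chapitre 4]{MVW87}. It
\emph{preserves} the regular $SL_2(F)$-orbits, and Adler and Prasad \cite{AP06}
used involutions of that kind to prove multiplicity one for restriction from
similitude groups. That this preservation fails for $p$-adic quaternionic
groups is known (compare \cite{LST}), and the norm computation in Lemma
\ref{le:classes} is classical. So is the quadratic equation attached to a
standard involution \cite[Chapter 3]{Vo21}. What we have not seen elsewhere is
the use of the exchange of the two orbits to bound the length (Proposition
\ref{pro:sym}). Two tools of \S\ref{ss:two} appear in \cite{Dat12}: the
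Fong--Swan theorem applied to $D^*$, and the vanishing of the trace of an
operator which moves every summand of a direct sum.

The appendix \S\ref{s:app} proves two standard facts on restriction, so that no
result of \cite{HV} or \cite{HV25} is assumed.

\section{Notation and background}

\subsection{}\label{ss:D}
The map $x\mapsto\bar x$ is an $F$-linear anti-automorphism of $D$ of order
$2$, and $\nrd(x)=x\bar x$. The homomorphism $\nrd:D^*\to F^*$ is open and
surjective. We call $g\in D^*$ \emph{regular} if $\bar g\neq g$. The regular
elements form the complement of a proper $F$-subspace of $D$, so they are
dense. If $g$ is regular, $E=F(g)$ is a separable quadratic extension of $F$,
with non-trivial automorphism $e\mapsto\bar e$. By local class field theory,
\begin{equation}\label{eq:index}
[F^*:\nrd(E^*)]=2 .
\end{equation}

\subsection{}\label{ss:Pi}
Let $(\Pi,V)$ be a smooth irreducible $R$-representation of $D^*$. As $D^*$ is
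compact modulo its centre, $V$ is finite dimensional and $\ker\Pi$ is open. By
Clifford's theorem, $\Pi|_{D^1}$ is semisimple. By Burnside's theorem the
operators $\Pi(g)$ span $\End_RV$, and the regular $g$ suffice because
$\ker\Pi$ is open. Hence, for $u\in\End_RV$,
\begin{equation}\label{eq:burnside}
\tr(u\,\Pi(g))=0\ \text{ for all regular } g\quad\Longrightarrow\quad u=0 .
\end{equation}

\subsection{}\label{ss:JL}
The rest of this section is needed only for part 3). Assume $\charf_R\neq p$
and $\dim_R\Pi>1$. Then $W=JL(\Pi)$ is an irreducible supercuspidal
$R$-representation of $GL_2(F)$. Like every such representation, it is
admissible, its endomorphisms are scalar, and it has a unique Whittaker model:
\begin{equation}\label{eq:whittaker}
\dim_R\Hom_{RN}(W,\psi)=1,
\end{equation}
where $\psi$ is a non-trivial smooth character of the upper unipotent subgroup
$N$ \cite[II.2.8, III.1]{V96}. For an open pro-$p$ subgroup $K$ of $GL_2(F)$,
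we write $e_K:W\to W^K$ for the average over $K$.

The correspondence is due to Jacquet and Langlands over $\mathbb C$
\cite{JL70}; for $\overline{\mathbb F}_\ell$, with $\ell\neq p$ prime, see
\cite{V87}, \cite{V01}, \cite{Dat12}. Over a general $R$, an unramified twist
of $\Pi$ has finite image, hence is defined over the algebraic closure of the
prime field, and $JL$ is obtained by extension of scalars and twisting. We use
three properties.

\medskip
(J1) $JL$ is injective on isomorphism classes, and
$JL(\Pi\otimes\chi\circ\nrd)\simeq JL(\Pi)\otimes\chi\circ\det$ for every
smooth $R$-character $\chi$ of $F^*$.

\medskip
(J2) (The character identity \cite[\S15]{JL70}.) Let
$R=\overline{\mathbb Q}_\ell\simeq\mathbb C$. If $g\in D^*$ is regular and
$g'\in GL_2(F)$ has characteristic polynomial $(X-g)(X-\bar g)$, then
$$\tr(e_K\,g'\mid W^K)=-\tr\Pi(g)$$
for every small enough open pro-$p$ subgroup $K$.

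\medskip
(J3) (The definition modulo $\ell$ \cite[\S1.2.4]{Dat12}.) Let
$R=\overline{\mathbb F}_\ell$, let $\tilde\Pi$ be any lift of $\Pi$ to
$\overline{\mathbb Q}_\ell$, and put $\tilde W=JL(\tilde\Pi)$. Then $\tilde W$
has a $GL_2(F)$-stable lattice $L$ whose reduction is $W$.

\medskip
In (J3), $e_K$ preserves $L$ because $\ell\neq p$. So $L^K$ is a lattice in the
finite dimensional space $\tilde W^K$, with reduction $W^K$.

\subsection{}\label{ss:twists}
We keep the assumptions of \S\ref{ss:JL}. Let $(G,\nu,U)$ be either
$(D^*,\nrd,\Pi)$ or $(GL_2(F),\det,JL(\Pi))$, and put $G^1=\ker\nu$. Let $X(U)$
be the set of smooth $R$-characters $\chi$ of $F^*$ with
$U\otimes\chi\circ\nu\simeq U$. The next lemma is well known (\cite{LL79} over
$\mathbb C$, \cite{HV25} over $R$); a proof is given in \S\ref{s:app}.

\begin{lemma}\label{le:standard}
1) If $\charf_R\neq2$, then $\dim_R\End_{RG^1}U=|X(U)|$.

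2) $JL(\Pi)|_{SL_2(F)}$ is a finite direct sum of pairwise inequivalent
irreducible representations, each with endomorphism algebra $R$.
\end{lemma}

We write $n_\Pi$ for the number of summands in 2). Part 3) of the theorem is
the equality $n_\Pi=d_\Pi$.

\section{Proof of the main theorem}

\subsection{}\label{ss:classes}
Fix $\varepsilon\in D^*$ with $\nrd(\varepsilon)=-1$, and put
$$\tau(g)=\varepsilon\,\bar g\,\varepsilon^{-1}\qquad(g\in D^*).$$
This is an anti-automorphism of $D^*$ with $\tau(D^1)=D^1$. Its square is
conjugation by $\varepsilon\bar\varepsilon^{-1}$, which lies in $D^1$.

\begin{lemma}\label{le:classes}
Every $g\in D^*$ is conjugate to $\tau(g)$ in $D^*$. If $g$ is regular, every
$D^*$-conjugate of $g$ is $D^1$-conjugate to $g$ or to $\tau(g)$.
\end{lemma}

\begin{proof}
The case $\bar g=g$ is clear. Let $g$ be regular and $E=F(g)$. By the
Skolem--Noether theorem there is $j\in D^*$ with $jej^{-1}=\bar e$ for all
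$e\in E$. Then $j\notin E$. Its square commutes with $E$ and with $j$, which
generate $D$. So $j^2\in F$, and $\nrd(j)=-j^2$. Therefore $y=\varepsilon j$
satisfies
$$\tau(g)=ygy^{-1},\qquad \nrd(y)=j^2 .$$
If $j^2=e\bar e$ with $e\in E^*$, then $(e^{-1}j)^2=e^{-1}\bar e^{-1}j^2=1$.
In a division algebra this forces $j=\pm e$, which is false. Hence
$\nrd(y)\notin\nrd(E^*)$, and \eqref{eq:index} gives
$D^*=D^1E^*\sqcup D^1yE^*$. As $E^*$ centralizes $g$, the lemma follows.
\end{proof}

\subsection{}\label{ss:involution}
Let $(\Pi,V)$ be as in \S\ref{ss:Pi}, with no condition on $\charf_R$, and put
$A=\End_{RD^1}V$.

We first transport $\tau$ to $\End_RV$. Suppose that $\sum_ic_i\Pi(g_i)=0$,
with $c_i\in R$ and $g_i\in D^*$. By Lemma \ref{le:classes}, $\tr\Pi$ is
invariant under $\tau$, so for all $h\in D^*$,
$$\tr\Big(\sum_ic_i\Pi(\tau(g_i))\,\Pi(\tau(h))\Big)
=\sum_ic_i\tr\Pi(\tau(hg_i))=\sum_ic_i\tr\Pi(hg_i)=0 .$$
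By \eqref{eq:burnside}, $\sum_ic_i\Pi(\tau(g_i))=0$. As the $\Pi(g)$ span
$\End_RV$, there is a unique linear map $u\mapsto u^\dagger$ of $\End_RV$ to
itself with $\Pi(g)^\dagger=\Pi(\tau(g))$. Checking on the $\Pi(g)$, we get
$$(uv)^\dagger=v^\dagger u^\dagger,\qquad \tr(u^\dagger)=\tr(u),\qquad
u^{\dagger\dagger}=\Pi(\varepsilon\bar\varepsilon^{-1})\,u\,
\Pi(\varepsilon\bar\varepsilon^{-1})^{-1}.$$
For $a\in A$ we have $a^\dagger\in A$ because $\tau(D^1)=D^1$, and
$a^{\dagger\dagger}=a$ because $\varepsilon\bar\varepsilon^{-1}\in D^1$.

\begin{proposition}\label{pro:sym}
If $a\in A$ and $a^\dagger=a$, then $a$ is a scalar.
\end{proposition}

\begin{proof}
The function $f(g)=\tr(a\,\Pi(g))$ on $D^*$ is invariant under conjugation by
$D^1$, since $a\in A$. It is also invariant under $\tau$:
$$f(\tau(g))=\tr\big(a^\dagger\,\Pi(g)^\dagger\big)
=\tr\big((\Pi(g)\,a)^\dagger\big)=f(g).$$
By Lemma \ref{le:classes}, $f(xgx^{-1})=f(g)$ for all $x\in D^*$ and all
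regular $g$. In other words,
$$\tr\big((\Pi(x)^{-1}a\,\Pi(x)-a)\,\Pi(g)\big)=0 .$$
By \eqref{eq:burnside}, $a$ commutes with every $\Pi(x)$, so it is a scalar.
\end{proof}

For any $a\in A$, the elements $a+a^\dagger$ and $a^\dagger a$ are fixed by
$\dagger$, hence are scalars. The identity
$$a^2-(a+a^\dagger)\,a+a^\dagger a=0$$
then shows that $a$ has at most two eigenvalues. If $V$ were a direct sum of
three non-zero $D^1$-stable subspaces, the operator acting on them by three
distinct scalars would belong to $A$, a contradiction. Since $\Pi|_{D^1}$ is
semisimple, part 1) of Theorem \ref{main} is proved.

\begin{corollary}\label{cor:two}
If $\charf_R=2$, then $d_\Pi\leq2$. Thus $\Pi|_{D^1}$ is a direct sum of
$d_\Pi$ inequivalent irreducible representations.
\end{corollary}

\begin{proof}
In characteristic $2$, both the kernel and the image of the linear map
$a\mapsto a+a^\dagger$ on $A$ are fixed pointwise by $\dagger$. Each has
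dimension at most $1$.
\end{proof}

\subsection{}\label{ss:p}
Suppose $\charf_R=p$. The residue field $k_D$ of $D$ has $q^2$ elements, and
$\nrd$ induces $x\mapsto x^{q+1}$ on it. So reduction maps $D^1$ to the cyclic
subgroup of order $q+1$ of $k_D^*$. This map is onto, since the $(q+1)$-th
roots of unity in an unramified quadratic subfield of $D$ have norm $1$. Its
kernel is a normal pro-$p$ subgroup. In a smooth irreducible
$R$-representation of $D^1$, that subgroup fixes a non-zero vector, hence acts
trivially. As $q+1$ is prime to $p$, part 2) follows.

\subsection{}\label{ss:odd}
Suppose $\charf_R\neq2,p$. By Lemma \ref{le:standard} and (J1),
$$n_\Pi=\dim_R\End_{RSL_2(F)}JL(\Pi)=|X(JL(\Pi))|=|X(\Pi)|=d_\Pi .$$
This proves part 3) in that case.

\subsection{}\label{ss:two}
There remains part 3) when $\charf_R=2$ and $p$ is odd. The integers $d=d_\Pi$
and $n=n_\Pi$ are unchanged by twisting and by extension of scalars (for $n$,
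because the summands in Lemma \ref{le:standard} have endomorphism algebra $R$).
So we may assume that $R=\overline{\mathbb F}_2$ and that $\Pi$ has finite
image. By Corollary \ref{cor:two} and Lemma \ref{le:standard}, we have
decompositions
$$V=V_1\oplus\dots\oplus V_d,\qquad W=JL(\Pi)=W_1\oplus\dots\oplus W_n$$
into inequivalent irreducible representations of $D^1$ and of $SL_2(F)$. The
groups $D^*$ and $GL_2(F)$ permute the summands transitively, through their
common abelian quotient $F^*$. Let $S\subset F^*$ be the stabilizer of any
$V_i$, and $T\subset F^*$ that of any $W_i$. Then
$$[F^*:S]=d,\qquad [F^*:T]=n .$$
Both contain $(F^*)^2$, which is open since $p$ is odd. Put $H=\nrd^{-1}(S)$,
so that $\Pi\simeq\ind_H^{D^*}V_1$.

The Fong--Swan theorem says that an irreducible
$\overline{\mathbb F}_\ell$-representation of a finite solvable group lifts to
$\overline{\mathbb Q}_\ell$ \cite[\S16.3]{Se77}. The finite group $\Pi(D^*)$ is
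solvable, as the filtration of $D^*$ by its unit groups shows. So the
representation $V_1$ of $H$ has a lift $\tilde V_1$, and
$$\tilde\Pi=\ind_H^{D^*}\tilde V_1$$
is a lift of $\Pi$; in particular it is irreducible. Take
$L\subset\tilde W=JL(\tilde\Pi)$ as in (J3). Below, $K$ is an open pro-$p$
subgroup of the open subgroup $F^*SL_2(F)$ of $GL_2(F)$. It preserves every
$SL_2(F)$-stable subspace of $W$ or $\tilde W$.

\begin{lemma}\label{le:lower}
We have $n\geq d$.
\end{lemma}

\begin{proof}
We may assume $d=2$. Then $\tilde\Pi$ is reducible on $H$, hence on $D^1$. By
\S\ref{ss:odd}, applied over $\overline{\mathbb Q}_2$, there is an
$SL_2(F)$-stable subspace $Y$ with $0\neq Y\neq\tilde W$. For small $K$ we have
$0\neq Y^K\neq\tilde W^K$, so $L^K\cap Y$ is a non-zero proper direct summand
of $L^K$. Its reduction is the space of $K$-fixed vectors in the image of
$L\cap Y$ in $W$. That image is therefore a non-zero proper $SL_2(F)$-stable
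subspace, and $n\geq2$.
\end{proof}

\begin{lemma}\label{le:upper}
We have $S\subset T$, hence $n\leq d$.
\end{lemma}

\begin{proof}
Let $x\in H$. As the $V_i$ are irreducible and inequivalent, $\Pi(D^1)$ spans
the algebra $\prod_i\End_RV_i$. The operator $\Pi(x)$ is a unit of that
algebra, so $\Pi(xD^1)$ spans it too. Hence $\tr\Pi$ does not vanish
identically on $xD^1$. Since $\ker\Pi$ and $T$ are open, there is a regular $g$
with
$$\tr\Pi(g)\neq0,\qquad \nrd(g)\in\nrd(x)\,T .$$
Apply (J2) to $\tilde\Pi$ and $g$, computing the trace on the lattice $L^K$.
After reduction we get, for small $K$,
$$\tr(e_K\,g'\mid W^K)=-\tr\Pi(g)\neq0 .$$
But $W^K=\bigoplus_iW_i^K$, and $e_K\,g'$ maps $W_i^K$ into $(g'W_i)^K$. The
trace can be non-zero only if $g'W_i=W_i$ for some $i$. So
$\nrd(g)=\det(g')$ lies in $T$, and so does $\nrd(x)$.
\end{proof}

The two lemmas give $n_\Pi=d_\Pi$, which completes the proof of Theorem
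\ref{main}.

\section{Appendix: Twists and Whittaker models}\label{s:app}

We prove Lemma \ref{le:standard}, with the notation of \S\ref{ss:twists}. The
group $G/F^*G^1\simeq F^*/(F^*)^2$ is compact and abelian of exponent $2$. For
$0\neq u\in U$, let $G_u$ be the product of $F^*G^1$ and the stabilizer of $u$.
It is an open normal subgroup of finite index in $G$, and it preserves
$R[G^1]u$. Two facts follow.

\medskip
a) $U$ is finitely generated over $G^1$, since it is the sum of the finitely
many $G$-translates of $R[G^1]u$.

b) $R[G^1]u$ is a direct summand of $U|_{G^1}$, since $U|_{G_u}$ is semisimple
by Clifford's theorem.

\begin{proof}[Proof of 1)]
The group $G/F^*G^1$ acts on $\End_{RG^1}U$ by conjugation. Choose finitely
many generators of $U$ as in a). An element of $G$ which fixes them and their
images under $a\in\End_{RG^1}U$ commutes with $a$, so the action is smooth. As
$\charf_R\neq2$, it is a direct sum of characters. The eigenspace of
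$\chi\circ\nu$ is $\Hom_{RG}(U\otimes\chi\circ\nu,U)$. It has dimension $1$ if
$\chi\in X(U)$, and is zero otherwise.
\end{proof}

\begin{proof}[Proof of 2)]
Let $U=JL(\Pi)$. If $\charf_R=2$, then $p$ is odd and $F^*G^1$ is open of
finite index in $G$. By Clifford's theorem, $U|_{G^1}$ is a finite direct sum
of irreducible representations. They are admissible for $F^*G^1$, so their
endomorphisms are scalar.

If $\charf_R\neq2$, then $\End_{RG^1}U$ has the finite dimension $d_\Pi$, by 1)
and (J1). So we can write $U$ as a direct sum of non-zero $G^1$-stable subspaces
with the largest possible number of terms. By b), each term is generated by any
of its non-zero vectors, so it is irreducible. Its endomorphism algebra is a
finite dimensional division algebra over $R$, hence equals $R$.

In both cases, since $N\subset G^1$, \eqref{eq:whittaker} shows that exactly
one summand has a non-zero $N$-homomorphism to $\psi$. That summand has
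multiplicity one. As $G$ permutes the isotypic components transitively, all the
multiplicities are one.
\end{proof}

\begin{thebibliography}{MVW87}

\bibitem[AP06]{AP06} J.~D. Adler, D.~Prasad -- On certain multiplicity one
theorems. Israel J. Math. 153 (2006), 221--245.

\bibitem[Dat12]{Dat12} J.-F. Dat -- Un cas simple de correspondance de
Jacquet-Langlands modulo $\ell$, with an appendix by M.-F. Vign\'eras. Proc.
London Math. Soc. 104 (2012), 690--727. Numbering as in arXiv:1006.5371.

\bibitem[GK75]{GK75} I.~M. Gelfand, D.~A. Kazhdan -- Representations of the
group $GL(n,K)$ where $K$ is a local field. In: Lie groups and their
representations (Budapest, 1971), Halsted, 1975, 95--118.

\bibitem[HV]{HV} G.~Henniart, M.-F. Vign\'eras -- Repr\'esentations des
quaternions de norme $1$. arXiv:2502.14346. Our comments refer to the arXiv
text.

\bibitem[HV25]{HV25} G.~Henniart, M.-F. Vign\'eras -- Representations of
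$SL_2(F)$. arXiv:2404.11188.

\bibitem[JL70]{JL70} H.~Jacquet, R.~P. Langlands -- Automorphic forms on
$GL(2)$. Lecture Notes in Math. 114, Springer, 1970.

\bibitem[L24]{L24} J.-P. Labesse -- Stabilisation et germes pour $SL(2)$ en
toutes caract\'eristiques. arXiv:2411.14820.

\bibitem[LL79]{LL79} J.-P. Labesse, R.~P. Langlands --
$L$-indistinguishability for $SL(2)$. Canad. J. Math. 31 (1979), 726--785.

\bibitem[LST]{LST} Y.~Lin, B.~Sun, S.~Tan -- MVW-extensions of real
quaternionic classical groups. arXiv:1111.2635.

\bibitem[MVW87]{MVW87} C.~M{\oe}glin, M.-F. Vign\'eras, J.-L. Waldspurger --
Correspondances de Howe sur un corps $p$-adique. Lecture Notes in Math. 1291,
Springer, 1987.

\bibitem[Se77]{Se77} J.-P. Serre -- Linear representations of finite groups.
Graduate Texts in Math. 42, Springer, 1977.

\bibitem[V87]{V87} M.-F. Vign\'eras -- Correspondance modulaire
Galois-quaternions pour un corps $p$-adique. In: Number theory (Ulm, 1987),
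Lecture Notes in Math. 1380, Springer, 1989, 254--266.

\bibitem[V96]{V96} M.-F. Vign\'eras -- Repr\'esentations $\ell$-modulaires d'un
groupe r\'eductif $p$-adique avec $\ell\neq p$. Progress in Math. 137,
Birkh\"auser, 1996.

\bibitem[V01]{V01} M.-F. Vign\'eras -- Correspondance de Langlands semi-simple
pour $GL(n,F)$ modulo $\ell\neq p$. Invent. Math. 144 (2001), 177--223.

\bibitem[Vo21]{Vo21} J.~Voight -- Quaternion algebras. Graduate Texts in Math.
288, Springer, 2021.

\end{thebibliography}
\end{document}
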